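\documentclass[12pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{R}_+^n}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of a half-space Liouville theorem]{A short proof of the half-space Liouville theorem for solutions of the Lane--Emden system stable outside a compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using an explicit supersolution on strips and the Schur test, we give a short proof of the theorem of Cheng, Huang, and Zou that no positive classical Dirichlet solution of the Lane--Emden system in a half-space is stable outside a compact set, whatever the dimension and the positive exponents.
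\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge1$ and $p,q>0$, and write the points of the half-space $\HH$ as $x=(x',x_n)$ with $x_n>0$. This paper concerns the Dirichlet problem
\begin{equation}\label{eq:LE}
-\Delta u=v^p,\quad -\Delta v=u^q\quad\text{in }\HH,
\qquad u=v=0\quad\text{on }\partial\HH.
\end{equation}
A solution is called classical when $u,v\in C^2(\HH)\cap C(\overline{\HH})$. Stability is understood as in~\cite[Definition 1.1]{CHZ}.

\begin{definition}\label{def:stability}
A positive classical solution $(u,v)$ of~\eqref{eq:LE} is \emph{stable outside a compact set} if, for some compact $K\subseteq\overline{\HH}$ and each open $\Omega\Subset\HH\setminus K$, the inequalities
\begin{equation*}
-\Delta\Phi\ge pv^{p-1}\Psi,\qquad -\Delta\Psi\ge qu^{q-1}\Phi\qquad\text{in }\Omega
\end{equation*}
are satisfied by a pair of positive functions $\Phi,\Psi\in C^2(\Omega)$.
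\end{definition}

Our purpose is to give a short, self-contained proof of the following result of Cheng, Huang, and Zou~\cite[Theorem 1.2]{CHZ}.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $p,q>0$. Then~\eqref{eq:LE} has no positive classical solution that is stable outside a compact set.
\end{theorem}

No growth, integrability, or monotonicity condition is imposed, and an exponent below one requires no separate argument. We quote only textbook facts about Poisson's equation and Green potentials. Before describing the proof, we recall the earlier results.

\subsection{Scalar equations}

For $-\Delta w=w^r$ in $\HH$ with zero boundary values and $r>1$, Gidas and Spruck~\cite{GS} excluded positive solutions up to and including the Sobolev exponent. For bounded solutions, the range was enlarged by Dancer~\cite{Dancer} and Farina~\cite{Farina}, and Chen, Lin, and Zou~\cite{CLZ} reached all $r>1$. Dupaigne, Sirakov, and Souplet~\cite{DSS} replaced boundedness by monotonicity in $x_n$. Dupaigne, Farina, and Petitt~\cite{DFP} then treated solutions stable outside a compact set.

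\subsection{Elliptic systems}

Bounded solutions of~\eqref{eq:LE} were studied by Birindelli and Mitidieri~\cite{BM} through reduction of the dimension, and by Cowan~\cite{Cowan} through stability. They were excluded for all $p,q>1$ in~\cite{CLZ}. Li and Souplet weakened the hypothesis, first to boundedness on finite strips~\cite{LS25}, and then, for $p,q\ge1$, to monotonicity in $x_n$~\cite{LS26}. For a monotone solution one may take $(\Phi,\Psi)=(u_{x_n},v_{x_n})$, so Theorem~\ref{thm:main} contains these results for the Lane--Emden system.

\subsection{Comparison with recent work}

To our knowledge, the only previous proof of Theorem~\ref{thm:main} is that of~\cite{CHZ}. It has three stages: a reduction to global stability by minimal solutions on half-balls; a pointwise decay estimate for minimal solutions on strips, obtained by Picard iteration, reflection, nonlinear averaging, and doubling; and an analysis of long sums of iterates of a linearized Green operator. The reduction and the energy estimate each have separate proofs for $\min(p,q)\ge1$ and $\min(p,q)<1$.

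We need none of these three stages. First, the set $K$ contributes only an additive constant to the stability inequality, so we keep the given solution throughout. Second, the minimal strip solution is replaced by a supersolution given by the formula~\eqref{eq:envelope}. Its smallness relative to a vertical translate of $u$ can be read from the formula, and Lemma~\ref{lem:form}(i) shows that this suffices in place of a decay estimate. Third, one test of the integral inequalities for the difference between solution and supersolution gives the numerical recursion~\eqref{eq:recursion}, which replaces the sums of iterates.

Several ideas are borrowed. From~\cite{CHZ} we keep the plan of comparing $(u,v)$ with a smaller pair on strips, of exploiting the strict convexity of the composed Green maps, and of beating polynomial energy growth by finitely many increases of the height. The use of a vertical profile and a power of it for the two components, the barrier $x_n|x|^{-n}$ outside $K$, and the exclusion of finite energy by normal translation are also found there; the last device goes back to~\cite{EL,Mitidieri}. The Schur test with solutions of the linearized system, and the absorption of an exponential weight by a kernel comparison, are used in~\cite[Section 5]{LS26}. Lemmas~\ref{lem:growth} and~\ref{lem:infinite} are close in technique to the localization and the kernel form of the virial identity in~\cite[Section 3]{OpenAI}. Finally, \eqref{eq:envelope} is in the spirit of the convex envelope method of Alvarez, Lasry, and Lions~\cite{ALL}, and we verify it with support functions as in Calabi~\cite{Calabi}. We have not found this envelope, or Lemma~\ref{lem:form}(i), in the literature.

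\subsection{Proof outline}

Let $\md\mu=u^{q+1}\md x$. Section~\ref{sec:green} proves two bounds for a bilinear form built from the Green kernel, one from vertical translates and one from stability. Section~\ref{sec:energy} shows that $\mu$ has polynomial growth and infinite total mass. Section~\ref{sec:strips} constructs a supersolution $(U_h,V_h)\le(u,v)$ on the strip of height $h$. In Section~\ref{sec:iteration}, the two bounds show that the sets $E_h=\{U_h\le u/2\}$ have $\mu$-measure bounded independently of $h$. These sets fill the half-space locally in measure as $h\to\infty$, so $\mu$ is finite, a contradiction.

\section{Green potentials and the stability inequality}\label{sec:green}

Until the proof of Theorem~\ref{thm:main}, let $n\ge2$ and fix a positive classical solution $(u,v)$ of~\eqref{eq:LE}. The sources are bounded on bounded sets, so $u,v\in C^1(\overline{\HH})$ by boundary regularity for Poisson's equation. Positive constants $c,C,C_0,C_1$ may depend on $n,p,q$, the solution, and $K$; any other dependence is shown by a subscript. Integrals with no indicated domain are over $\HH$, and $B_R^+=B_R(0)\cap\HH$.

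For an open set $\Omega\subseteq\HH$, we denote by $G_\Omega$ its Dirichlet Green kernel, extended by zero, as well as the associated integral operator. Put $G=G_{\HH}$. Throughout,
\[
\rho=|x-y|,\qquad \bar\rho=|x-(y',-y_n)|,\qquad
\xi(x)=\min\{x_n,\ x_n|x|^{-n}\}.
\]
The function $\xi$ is superharmonic, being a minimum of two harmonic functions. With $c_n=1/|\mathbb S^{n-1}|$, the identity $\bar\rho^2-\rho^2=4x_ny_n$ gives
\begin{equation}\label{eq:kernel}
2c_n\frac{x_ny_n}{\bar\rho^{\,n}}
\le G(x,y)=c_n\int_\rho^{\bar\rho}s^{1-n}\md s
\le 2c_n\frac{x_ny_n}{\rho^n}.
\end{equation}

We use the following classical facts; see~\cite[Chapters 1 and 4]{AG}.
\begin{enumerate}
\item[(a)] Green kernels are symmetric, and $G_{\Omega_j}\nearrow G_\Omega\le G$ when $\Omega_j\nearrow\Omega$.
\item[(b)] A nonnegative superharmonic $w\in C^2(\Omega)$ is the sum of $G_\Omega(-\Delta w)$ and a nonnegative harmonic function.
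\item[(c)] A subharmonic function lying below a finite Green potential is nonpositive.
\item[(d)] A nonnegative harmonic function in $\HH$ that vanishes continuously on $\partial\HH$ is a multiple of $x_n$.
\end{enumerate}

\begin{lemma}\label{lem:representation}
We have $u=G(v^p)$, $v=G(u^q)$, $pq>1$, and
\begin{equation}\label{eq:moment}
\int\xi\,(u^q+v^p)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By (b) and (d), the differences $u-G(v^p)$ and $v-G(u^q)$ are nonnegative multiples of $x_n$. Since $G(e_n,y)\ge c\,\xi(y)$, evaluation at $e_n$ gives~\eqref{eq:moment}.

We now compare infima on large balls, as in~\cite[Section 6]{AS}. For $R\ge1$, let $a_R,b_R>0$ be the infima of $u,v$ on $B_R(3Re_n)$. On this ball $\xi\ge cR^{1-n}$, so~\eqref{eq:moment} yields $R(a_R^q+b_R^p)\le C$. Thus $a_R,b_R\to0$ as $R\to\infty$, and both multiples of $x_n$ vanish. For $x,y$ in the same ball, $G(x,y)\ge cR^{2-n}$. Hence $a_R\ge cR^2b_R^p$ and $b_R\ge cR^2a_R^q$, so that $a_R^{1-pq}\ge cR^{2+2p}$. As $a_R\to0$, this forces $pq>1$.
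\end{proof}

Both~\eqref{eq:LE} and Definition~\ref{def:stability} are invariant under exchanging the components together with the exponents. We may therefore assume from now on that
\[
p>1,\qquad \sigma:=\frac12\Bigl(q-\frac1p\Bigr)>0.
\]
The Green representation provides a maximum principle on unbounded sets.

\begin{lemma}\label{lem:maximum}
Let $z$ be subharmonic in an open set $\Omega\subseteq\HH$. If $z\le u+v$ in $\Omega$ and $\limsup z\le0$ at each point of $\partial\Omega\cap\HH$, then $z\le0$.
\end{lemma}

\begin{proof}
Extended by zero, $z_+$ is subharmonic in $\HH$ and lies below the potential $u+v=G(v^p+u^q)$. Apply (c).
\end{proof}

The next lemma is the Schur test.

\begin{lemma}\label{lem:schur}
Let $\Omega\subseteq\HH$ be open, and let $a,b\in C(\Omega)$ and $\Phi,\Psi\in C^2(\Omega)$ be positive, with $-\Delta\Phi\ge a\Psi$ and $-\Delta\Psi\ge b\Phi$. For measurable $F_1,F_2\ge0$,
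\[
\int_\Omega F_1\,G_\Omega F_2
\le\Bigl(\int_\Omega\frac{F_1^2}{b}\Bigr)^{1/2}
\Bigl(\int_\Omega\frac{F_2^2}{a}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality for the measure $G_\Omega(x,y)\md x\md y$, the square of the left side is at most
\[
\int_\Omega\frac{F_1^2}{b\Phi}\,G_\Omega(a\Psi)\cdot
\int_\Omega\frac{F_2^2}{a\Psi}\,G_\Omega(b\Phi).
\]
By (b), $G_\Omega(a\Psi)\le\Phi$ and $G_\Omega(b\Phi)\le\Psi$.
\end{proof}

Set $\md\mu=u^{q+1}\md x$ and $\md\nu=v^{p+1}\md x$, and denote their $L^2$ norms by $\|\cdot\|_\mu$ and $\|\cdot\|_\nu$. For measurable $f,g\ge0$, define
\[
\cB(f,g)=\iint f(x)u(x)^q\,G(x,y)\,v(y)^pg(y)\md x\md y.
\]
Lemma~\ref{lem:representation} gives
\begin{equation}\label{eq:marginals}
\cB(f,1)=\int f\md\mu,\qquad \cB(1,g)=\int g\md\nu.
\end{equation}
Stability will be used only through part (ii) of the following lemma.

\begin{lemma}\label{lem:form}
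Let $f,g\colon\HH\to[0,1]$ be measurable.
\begin{enumerate}
\item[\textup{(i)}] For every $h\ge0$,
\begin{equation}\label{eq:translate}
\cB(f,g)\le\Bigl\|\Bigl(\frac{u}{u(\cdot+he_n)}\Bigr)^{\sigma}f\Bigr\|_\mu\|g\|_\nu.
\end{equation}
In particular, $\cB(f,g)\le\|f\|_\mu\|g\|_\nu$.
\item[\textup{(ii)}] If $(u,v)$ is stable outside a compact set, then, with $C_0$ independent of $f,g$,
\begin{equation}\label{eq:stability}
\cB(f,g)\le\frac1{\sqrt{pq}}\|f\|_\mu\|g\|_\nu+C_0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we apply Lemma~\ref{lem:schur} to $F_1=fu^q$ and $F_2=gv^p$.

\emph{(i)} Let $(\tilde u,\tilde v)=(u,v)(\cdot+he_n)$, and take $\Phi=\tilde u^{1/p}u^{1-1/p}$ and $\Psi=\tilde v$ in $\Omega=\HH$. Concavity of the weighted geometric mean and the arithmetic--geometric mean inequality give
\[
-\Delta\Phi\ge\Phi\Bigl[\frac1p\,\frac{\tilde v^p}{\tilde u}
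+\Bigl(1-\frac1p\Bigr)\frac{v^p}{u}\Bigr]\ge v^{p-1}\Psi.
\]
Also $-\Delta\Psi=\tilde u^q=(\tilde u/u)^{2\sigma}u^{q-1}\Phi$. The choice $a=v^{p-1}$, $b=(\tilde u/u)^{2\sigma}u^{q-1}$ proves~\eqref{eq:translate}.

\emph{(ii)} Choose $R$ with $K\subseteq B_R(0)$, and let $D=\{x\in\HH:|x|>R\}$. Use $a=pv^{p-1}$ and $b=qu^{q-1}$ on open sets $\Omega_j\Subset D$ increasing to $D$. By (a) and monotone convergence,
\[
\int fu^q\,G_D(gv^p)\le\frac1{\sqrt{pq}}\|f\|_\mu\|g\|_\nu.
\]
Since $u\in C^1(\overline{\HH})$ vanishes on the boundary, $u\le C\xi$ on $\HH\setminus D$. The function $u-G_D(v^p)-C\xi$ is subharmonic in $D$, and Lemma~\ref{lem:maximum} shows that it is nonpositive. Hence $(G-G_D)(v^p)\le C\xi$ in all of $\HH$. As $G-G_D\ge0$ and $f,g\le1$,
\[
\int fu^q\,(G-G_D)(gv^p)\le C\int\xi u^q=:C_0,
\]
which is finite by~\eqref{eq:moment}. Adding the two estimates gives~\eqref{eq:stability}.
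\end{proof}

\section{Energy estimates}\label{sec:energy}

We first show that the factor $(pq)^{-1/2}<1$ in~\eqref{eq:stability} forces polynomial growth of the energy. The precise power will not matter.

\begin{lemma}\label{lem:growth}
If $(u,v)$ is stable outside a compact set, then
\begin{equation}\label{eq:growth}
\int e^{-2\eps|x|}\md(\mu+\nu)\le C\eps^{-n}\qquad(0<\eps\le1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=(pq)^{1/4}>1$, $R\ge1$, and $\zeta(x)=(1-|x|/R)_+^n$. Since $(s+t)^n\le\theta s^n+Ct^n$ for $s,t\ge0$,
\[
\zeta(x)\le\theta\zeta(y)+C\min\{1,\rho/R\}^n.
\]
If $|x|\le R$, then $x_n\le R^n\xi(x)$ and $\max\{1,|y|\}\le2\max\{\rho,R\}$. Thus~\eqref{eq:kernel} gives
\[
\min\{1,\rho/R\}^n\,G(x,y)\le\frac{2c_nx_ny_n}{\max\{\rho,R\}^n}\le CR^n\xi(x)\xi(y).
\]
Consequently, for all distinct $x,y\in\HH$,
\[
\zeta(x)^2G(x,y)\le\theta\zeta(x)\zeta(y)G(x,y)+CR^n\xi(x)\xi(y).
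\]
The right side is symmetric, so it also bounds $\zeta(y)^2G(x,y)$. Integrate both inequalities against $u(x)^qv(y)^p$ and use~\eqref{eq:marginals}, \eqref{eq:moment}, and~\eqref{eq:stability}:
\[
\max\{\|\zeta\|_\mu^2,\|\zeta\|_\nu^2\}
\le\theta\cB(\zeta,\zeta)+CR^n
\le\theta^{-1}\|\zeta\|_\mu\|\zeta\|_\nu+CR^n.
\]
The norms are finite, so their product can be absorbed. We obtain $(\mu+\nu)(B_{R/2}^+)\le CR^n$ for all $R\ge1$. Summation over the shells $j\le\eps|x|<j+1$ gives~\eqref{eq:growth}.
\end{proof}

In the other direction, the Rellich identity for normal translations rules out finite energy. We write it in terms of the kernel, which avoids any global gradient estimate. Stability is not needed here.

\begin{lemma}\label{lem:infinite}
We have $\mu(\HH)=\infty$.
\end{lemma}

\begin{proof}
Suppose that $M=\mu(\HH)$ is finite. By~\eqref{eq:marginals}, $M=\cB(1,1)=\nu(\HH)$. Differentiating the formula in~\eqref{eq:kernel}, we find
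\[
\partial_{x_n}G(x,y)=c_n\Bigl(\frac{x_n+y_n}{\bar\rho^{\,n}}-\frac{x_n-y_n}{\rho^n}\Bigr)
=\frac{2c_ny_n}{\bar\rho^{\,n}}+A(x,y),
\]
where $A(x,y)=c_n(y_n-x_n)(\rho^{-n}-\bar\rho^{\,-n})$. This kernel satisfies
\[
A(y,x)=-A(x,y),\qquad
|A(x,y)|\le nc_n\rho\int_\rho^{\bar\rho}s^{-1-n}\md s\le\frac n\rho\,G(x,y).
\]
Let $R\ge1$ and $|x|\le R$. Then $|\partial_{x_n}G|\le2c_n\rho^{1-n}$ for all $y$, and $|\partial_{x_n}G|\le C\xi(y)$ for $|y|\ge2R$. By~\eqref{eq:moment}, we may differentiate $u=G(v^p)$ and $v=G(u^q)$ under the integral sign, and $\int|\partial_{x_n}G|(u^q+v^p)\md y$ is bounded on $B_R^+$. With $\chi(x)=(1-|x|/R)_+$, Fubini's theorem therefore gives
\begin{multline*}
\int\chi\,(u^qu_{x_n}+v^pv_{x_n})\\
=\iint u(x)^qv(y)^p\Bigl[2c_n\frac{\chi(x)y_n+\chi(y)x_n}{\bar\rho^{\,n}}
+\bigl(\chi(x)-\chi(y)\bigr)A(x,y)\Bigr]\md x\md y.
\end{multline*}
Since $u=v=0$ on $\partial\HH$ and $|\nabla\chi|\le1/R$, an integration by parts bounds the left side by $2M/R$. The second term in the bracket has absolute value at most $nG(x,y)/R$. Hence
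\[
2c_n\iint u(x)^qv(y)^p\,\frac{\chi(x)y_n+\chi(y)x_n}{\bar\rho^{\,n}}\md x\md y
\le\frac{(n+2)M}{R}.
\]
The left side is positive and nondecreasing in $R$. Letting $R\to\infty$ gives a contradiction.
\end{proof}

\section{Explicit supersolutions on finite strips}\label{sec:strips}

This section does not use stability. For $h>0$, let $\Sigma_h=\RR^{n-1}\times(0,h)$, $G_h=G_{\Sigma_h}$, and $k(t)=\sin(\pi t/(2h))$. For $0<t\le h$, define
\begin{equation}\label{eq:envelope}
\begin{aligned}
U_h(x',t)&=\min_{t\le s\le2h-t}\ \frac{k(t)}{k(s)}\,u(x',s),\\
V_h(x',t)&=\min_{t\le s\le2h-t}\Bigl(\frac{k(t)}{k(s)}\Bigr)^{1/p}v(x',s).
\end{aligned}
\end{equation}
Here $k(t)\le k(s)$, with equality at both endpoints. Clearly $0<U_h\le u$ and $0<V_h\le v$, with $(U_h,V_h)=(u,v)$ at $t=h$. Writing $s=t+2\tau(h-t)$ with $\tau\in[0,1]$ shows that $U_h,V_h$ are locally Lipschitz on $\RR^{n-1}\times(0,h]$. Set
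\[
E_h=\{x\in\Sigma_h:U_h(x)\le u(x)/2\}.
\]
For $t\le h/2$, the value $s=t+h$ is admissible, and $k(t)/k(t+h)=\tan(\pi t/(2h))\le2t/h$. Therefore
\begin{equation}\label{eq:small}
\frac{u(x)}{u(x+he_n)}\le\frac{4x_n}{h}\qquad\text{for }x\in\Sigma_{h/2}\setminus E_h.
\end{equation}

The following lemma says, in integral form, that $(U_h,V_h)$ is a supersolution with the same boundary values as $(u,v)$.

\begin{lemma}\label{lem:envelope}
In $\Sigma_h$,
\begin{equation}\label{eq:difference}
u-U_h\le G_h(v^p-V_h^p),\qquad v-V_h\le G_h(u^q-U_h^q).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Support functions.} Let $(w,W,\gamma)$ be either $(u,U_h,1)$ or $(v,V_h,1/p)$, and put $m=k^\gamma$. Since $0<\gamma\le1$, the quotient
\begin{equation}\label{eq:profile}
\frac{m''}{m}=-\Bigl(\frac\pi{2h}\Bigr)^2\Bigl(\gamma^2+\frac{\gamma(1-\gamma)}{k^2}\Bigr)
\end{equation}
is a nondecreasing function of $k$. Fix $x_0=(x_0',t_0)\in\Sigma_h$, let $s_0$ attain the minimum defining $W(x_0)$, and set $y_0=(x_0',s_0)$ and $\kappa=k(t_0)/k(s_0)\le1$. We claim that there is a $C^2$ function $\varphi$ such that
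\begin{equation}\label{eq:support}
\varphi\ge W\ \text{near }x_0,\qquad\varphi(x_0)=W(x_0),\qquad
\Delta\varphi(x_0)\le\kappa^\gamma\Delta w(y_0).
\end{equation}
If $s_0=t_0$, take $\varphi=w$. If $s_0=2h-t_0$, take $\varphi(x',t)=w(x',2h-t)$. In both cases $\kappa=1$ and~\eqref{eq:support} holds.

Otherwise $s_0$ remains admissible for $t$ near $t_0$, and we take $\varphi(x',t)=m(t)w(x',s_0)/m(s_0)$. Only the last condition in~\eqref{eq:support} needs proof. The function $s\mapsto w(x_0',s)-w(y_0)m(s)/m(s_0)$ is nonnegative near $s_0$ and vanishes at $s_0$. Together with~\eqref{eq:profile}, this gives
\[
w_{x_nx_n}(y_0)\ge\frac{m''(s_0)}{m(s_0)}\,w(y_0)\ge\frac{m''(t_0)}{m(t_0)}\,w(y_0).
\]
Hence, as claimed,
\[
\Delta\varphi(x_0)=\kappa^\gamma\Bigl(\Delta_{x'}w(y_0)+\frac{m''(t_0)}{m(t_0)}\,w(y_0)\Bigr)
\le\kappa^\gamma\Delta w(y_0).
\]

The same $s_0$ is admissible in the other minimum in~\eqref{eq:envelope}. Since $q>1/p$, we conclude that
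\begin{equation}\label{eq:supersolution}
\begin{aligned}
-\Delta\varphi(x_0)&\ge\bigl(\kappa^{1/p}v(y_0)\bigr)^p\ge V_h(x_0)^p
&&\text{if }W=U_h,\\
-\Delta\varphi(x_0)&\ge\kappa^{1/p}u(y_0)^q\ge\bigl(\kappa u(y_0)\bigr)^q\ge U_h(x_0)^q
&&\text{if }W=V_h.
\end{aligned}
\end{equation}

\emph{Step 2: Comparison.} The function $F=v^p-V_h^p\ge0$ is locally Lipschitz in $\Sigma_h$, and $G_hF\le u$. Thus $G_hF\in C^2(\Sigma_h)$ and $-\Delta G_hF=F$. Let $z=u-U_h-G_hF$. At each $x_0\in\Sigma_h$, the $C^2$ function $u-\varphi-G_hF$ touches $z$ from below, and its Laplacian at $x_0$ is nonnegative by~\eqref{eq:supersolution}. It follows that $z-H+\delta|x|^2$ has no local maximum when $H$ is harmonic and $\delta>0$. Letting $\delta\to0$, we see that $z$ lies below its harmonic replacement on every ball compactly contained in $\Sigma_h$, so $z$ is subharmonic.

Finally, $z\le u-U_h\le u$, and $u-U_h$ vanishes continuously at $x_n=h$. Lemma~\ref{lem:maximum} gives $z\le0$. The second inequality in~\eqref{eq:difference} follows in the same way from the second line of~\eqref{eq:supersolution}.
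\end{proof}

We next move all of the nonlinearity into the single exponent $pq>1$. Define
\[
r_h=1-\Bigl(\frac{U_h}{u}\Bigr)^{1/p},\qquad
f_h=1-\Bigl(\frac{U_h}{u}\Bigr)^{q},\qquad
g_h=1-\frac{V_h}{v}
\]
in $\Sigma_h$, and extend these functions by zero. They take values in $[0,1]$, and
\begin{equation}\label{eq:convexity}
f_h=1-(1-r_h)^{pq}\le pq\,r_h.
\end{equation}

\begin{lemma}\label{lem:ratios}
In $\Sigma_h$,
\begin{equation}\label{eq:ratios}
ur_h\le G_h(v^pg_h),\qquad vg_h\le G_h(u^qf_h).
\end{equation}
\end{lemma}

\begin{proof}
The second inequality is already in~\eqref{eq:difference}. For the first, fix $x\in\Sigma_h$. The measure $\md\omega(y)=G_h(x,y)v(y)^p\md y/u(x)$ has mass at most one. The function $\psi(s)=1-(1-s)^p$ is concave and strictly increasing on $[0,1]$, with $\psi(0)=0$. By~\eqref{eq:difference} and Jensen's inequality, with the missing mass assigned the value zero,
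\[
\psi(r_h(x))=1-\frac{U_h(x)}{u(x)}\le\int\psi(g_h)\md\omega\le\psi\Bigl(\int g_h\md\omega\Bigr).
\]
Thus $r_h(x)\le\int g_h\md\omega$.
\end{proof}

The last lemma of this section allows us to test~\eqref{eq:ratios} with a slowly varying weight.

\begin{lemma}\label{lem:strip-kernel}
If $0<\eps h\le1/2$, then, with $C$ depending only on $n$,
\[
\cosh(\eps|x-y|)\,G_h(x,y)\le(1+C\eps^2h^2)\,G(x,y).
\]
\end{lemma}

\begin{proof}
By scaling, assume $h=1$. Fix $y\in\Sigma_1$ and a unit vector $\mathbf a\perp e_n$. In $\{x\in\Sigma_1:(x-y)\cdot\mathbf a>1\}$, the function $G_1(\cdot,y)$ is harmonic and vanishes on the horizontal faces. By~\eqref{eq:kernel}, it tends to zero at infinity and is at most $2c_nx_ny_n$ on the vertical face. The maximum principle bounds it by the harmonic function $4c_ny_n\sin(x_n)\,e^{1-(x-y)\cdot\mathbf a}$. As $\mathbf a$ is arbitrary, $G_1(x,y)\le Cx_ny_ne^{-\rho}$ whenever $|x'-y'|>1$. Since $\bar\rho\le\rho+2$, the lower bound in~\eqref{eq:kernel} yields
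\[
G_1(x,y)\le C(1+\rho)^ne^{-\rho}\,G(x,y).
\]
This also holds for $|x'-y'|\le1$, because then $\rho\le2$ and $G_1\le G$. The lemma follows from $\cosh(\eps\rho)\le1+\eps^2\rho^2e^{\rho/2}$ and $G_1\le G$.
\end{proof}

\section{The height recursion and the proof of the theorem}\label{sec:iteration}

Assume now that $(u,v)$ is stable outside a compact set. For $h,\eps>0$, put
\[
J_h(\eps)=\int_{E_h}e^{-2\eps|x|}\md\mu.
\]

\begin{proposition}\label{prop:recursion}
There are constants $L\ge2$ and $C_1$, independent of $h$ and $\eps$, such that
\begin{equation}\label{eq:recursion}
J_h(\eps)\le C_1+C_1\eps^2h^2J_{Lh}(\eps)
\qquad\text{whenever }0<\eps\le\min\{1,1/(2h)\}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\eta(x)=e^{-\eps|x|}$ and $(r,f,g)=(r_h,f_h,g_h)$, and set
\[
I=\int\eta^2rf\md\mu+\int\eta^2g^2\md\nu.
\]
This quantity is finite by Lemma~\ref{lem:growth}. Multiply the inequalities~\eqref{eq:ratios} by $\eta^2u^qf$ and $\eta^2v^pg$, respectively, integrate, and add:
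\[
I\le\iint\bigl(\eta(x)^2+\eta(y)^2\bigr)f(x)u(x)^q\,G_h(x,y)\,v(y)^pg(y)\md x\md y.
\]
Since $\eta(x)^2+\eta(y)^2\le2\eta(x)\eta(y)\cosh(\eps|x-y|)$, Lemma~\ref{lem:strip-kernel} gives
\begin{equation}\label{eq:test}
I\le2(1+C\eps^2h^2)\,\cB(\eta f,\eta g).
\end{equation}
We estimate the right side in two ways.

\emph{Step 1: Stability.} By~\eqref{eq:test}, \eqref{eq:stability}, and Young's inequality,
\[
(1-C\eps^2h^2)I\le2\cB(\eta f,\eta g)
\le\frac1{pq}\|\eta f\|_\mu^2+\|\eta g\|_\nu^2+2C_0.
\]
By the definition of $I$, this reads
\[
\int\eta^2f\Bigl(r-\frac f{pq}\Bigr)\md\mu\le2C_0+C\eps^2h^2I.
\]
Because $pq>1$, both $f=1-(1-r)^{pq}$ and $r-f/(pq)$ are strictly increasing functions of $r\in[0,1]$ that vanish at $r=0$. Their product is therefore nonnegative, and it is bounded below by a positive constant on $E_h$, where $r\ge1-2^{-1/p}$. Hence
\begin{equation}\label{eq:first}
J_h(\eps)\le C+C\eps^2h^2I.
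\end{equation}

\emph{Step 2: Vertical translation.} Let $L\ge2$, and split $f$ into its parts on $E_{Lh}$ and on $\Sigma_h\setminus E_{Lh}$. On the latter set, \eqref{eq:small} at height $Lh$ gives $u/u(\cdot+Lhe_n)\le4/L$. Apply~\eqref{eq:translate} with shift $0$ to the first part, using $f\le1$, and with shift $Lh$ to the second:
\[
\cB(\eta f,\eta g)\le\Bigl(J_{Lh}(\eps)^{1/2}+(4/L)^\sigma\|\eta f\|_\mu\Bigr)\|\eta g\|_\nu.
\]
We have $\|\eta g\|_\nu^2\le I$, and $\|\eta f\|_\mu^2\le pq\,I$ by~\eqref{eq:convexity}. Since $\eps h\le1/2$, inequality~\eqref{eq:test} yields
\[
I\le C\,J_{Lh}(\eps)^{1/2}I^{1/2}+CL^{-\sigma}I,
\]
where $C$ depends only on $n,p,q$. Fix $L$ so large that $CL^{-\sigma}\le1/2$. Then $I\le4C^2J_{Lh}(\eps)$, and substitution in~\eqref{eq:first} proves~\eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such a solution exists. If $n=1$, then $v$ is positive and concave on $(0,\infty)$, hence nondecreasing. Thus $u''\le-v(1)^p$ on $(1,\infty)$, which is incompatible with $u>0$.

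Let $n\ge2$, with the components ordered so that $p>1$, and fix $h>0$. For small $\eps$, apply~\eqref{eq:recursion} at the heights $h,Lh,\dots,L^{n-1}h$, and then use~\eqref{eq:growth}:
\[
J_h(\eps)\le C_1+C_h\bigl(\eps^2+\eps^{2n}J_{L^nh}(\eps)\bigr)
\le C_1+C_h(\eps^2+C\eps^n).
\]
Letting $\eps\to0$, we obtain $\mu(E_h)\le C_1$ for every $h>0$.

Let $Q\subset\HH$ be a compact box with nonempty interior. The function $G(v^p\mathbf1_Q)/u$ is bounded below on $Q$ by some $c_Q>0$. When $h$ is so large that $Q\subset\Sigma_{h/2}$, inequalities~\eqref{eq:translate} and~\eqref{eq:small} give
\[
c_Q\,\mu(Q\setminus E_h)\le\cB(\mathbf1_{Q\setminus E_h},\mathbf1_Q)\le C_Qh^{-\sigma}.
\]
Letting $h\to\infty$ in $\mu(Q)\le\mu(E_h)+\mu(Q\setminus E_h)$ shows that $\mu(Q)\le C_1$. Since $Q$ is arbitrary, $\mu(\HH)\le C_1$. This contradicts Lemma~\ref{lem:infinite}.
\end{proof}

\section*{Declarations}

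\noindent\textbf{Data availability.} This work uses no data.

\medskip

\noindent\textbf{Generative AI disclosure.} The proof and the text were produced by an AI system.

\end{document}
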